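\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bg}{\overline{\gamma}}
\newcommand{\tg}{\widetilde{\gamma}}
\newcommand{\bZ}{\overline{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\curl}{\operatorname{curl}}
\begin{document}

\title{Mean field limit of filaments with singular interaction\\ and a kinetic equation for vortex tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ closed curves in $\R^3$, independent at time zero, which move by curvature and interact through a kernel with the Biot-Savart singularity. The main example is Schwarz's model of superfluid vortex filaments, with mutual friction and without reconnections. The kernel is cut off at distance $N^{-\beta}$, for any $0<\beta<3/4$, so the cut-off may lie far below the spacing $N^{-1/2}$ of the filaments. We prove that all the curves stay close in $C^1$ to independent solutions of a kinetic equation with the exact singular kernel. This holds as long as the limit has bounded curvature and a bounded density of positions and directions. Solutions in this class are unique, and exist locally for smooth data. When friction and line tension vanish slowly, the filaments converge to curves transported by the 3D Euler flow, on any compact interval of its smooth lifespan.
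\end{abstract}

\section{Introduction}

A large system of points which interact through a Lipschitz kernel, with strength $1/N$, is described by a nonlinear transport equation \cite{Dob}. Bessaih, Coghi and Flandoli \cite{BCF1} carried this theory over from points to curves $\gamma^1_t,\dots,\gamma^N_t$. The empirical measure becomes the current
\[
\xi^N_t=\frac1N\sum_{j=1}^N[\gamma^j_t],\qquad
[\gamma]=\int_0^1\delta_{\gamma(\sigma)}\,\gamma'(\sigma)\,d\sigma .
\]
They prove that $\xi^N$ converges, that each curve follows the mean field, and that independence propagates. Their kernel has three bounded derivatives. The case which motivates them, the Biot-Savart kernel $K(x)p=p\times x/(4\pi|x|^3)$, is left open.

Our purpose is to prove the same three statements for a physical model of thin filaments, with the singular kernel in the limit. A line vortex induces an infinite velocity on itself, so a rule for the self-interaction is needed. The standard rule in superfluid turbulence is due to Schwarz \cite{Sch1,Sch2}. The Biot-Savart integral is split at a length $\ell$, its inner part is replaced by the local induction term, and friction against a given normal fluid $v_n$ is included:
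\begin{equation}\label{schwarz}
\begin{split}
\partial_t\gamma^i&=v^i+\alpha\,\tau\times(v_n-v^i)-\alpha'\,\tau\times\big(\tau\times(v_n-v^i)\big),\\
v^i&=\lambda\,\tau\times\kappa+(K_\ell\ast\xi^N_t)(\gamma^i).
\end{split}
\end{equation}
Here $\tau$ and $\kappa$ are the unit tangent and the curvature vector of $\gamma^i$, the constants $\lambda,\alpha$ are positive, and $K_\ell$ is $K$ smoothed at scale $\ell$. We use the same smoothing between different filaments, and let them cross.

The limit is a kinetic equation for the law of one random curve $\bg_t$. It is (\ref{schwarz}) with $K_\ell\ast\xi^N_t$ replaced by
\[
u_t=K\ast\xi_t,\qquad \xi_t=\E\,[\bg_t].
\]
Let $\bg^i$ be independent copies of a regular solution on $[0,T]$, and let $\gamma^i_0=\bg^i_0$. Our main result, Theorem \ref{main}, gives for $\ell=N^{-\beta}$ and every $0<\beta<3/4$
\begin{equation}\label{rate}
\max_{i\le N}\ \sup_{t\le T}\ \|\gamma^i_t-\bg^i_t\|_{C^1}\le N^{-\min(\beta,1-\beta)+o(1)}
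\end{equation}
with probability tending to one. No smallness of $T$ is required, and the filaments are neither aligned nor separated. Corollary \ref{eulercor} deduces the same three statements with the 3D Euler equations as the limit, when $\lambda$ and $\alpha$ vanish slowly.

The spacing of $N$ curves in a bounded region is $N^{-1/2}$. For $\beta>1/2$ a single filament produces velocity gradients of size $1/(N\ell^2)\to\infty$, so the smooth theory does not apply. The mechanism we use is special to curves. Integrated along two transversal lines, an odd kernel of degree $-2$ gives a multiple of the \emph{sign} of their signed distance. Hence two filaments interact, in an averaged sense, through a force of bounded variation. This removes, up to an iterated logarithm, the logarithmic loss which is usual for Coulomb-type kernels. Friction makes the equation parabolic, so that only averages of the force along a filament matter. Nearly parallel filaments escape the cancellation, and they determine the exponent $3/4$.

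Let us describe earlier work. For filaments transported by a mollified velocity, convergence to the Euler equations was proved by Greengard \cite{Gre} for curves arranged along the vortex lines, and in \cite{BCF2} for general approximations of the initial current. The constants in \cite{BCF2} grow at least exponentially in a negative power of the cut-off. Lions and Majda \cite{LM} obtained the equilibrium mean field theory of nearly parallel filaments. The usual continuum model for superfluids, the HVBK system, assumes that nearby lines are parallel, which fails in a tangle \cite{BLR}; kinetic descriptions of tangles, such as \cite{Nem}, are phenomenological. For dislocations, kinetic theories were proposed in \cite{HZG}, while rigorous results concern existence for a regularized dynamics \cite{Hud}, curves in one plane \cite{EIM}, or static energies \cite{Ste}. We know of no previous derivation of a kinetic equation from curves in space with an interaction of order $|x|^{-2}$. For singular interactions of points see \cite{HJ,LP,Ser,NS}.

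Several of our tools come from the theory of particles. The coupling with independent copies is classical \cite{Szn}. Laws of large numbers for majorants of the force are used as in \cite{BP,LP}. Integration along a curve is the analog of integration along trajectories in \cite{HJ}, and the stability of a force with a jump is familiar from the one-dimensional Vlasov-Poisson equation \cite{Hau}. The sign function above is the jump relation of a single layer potential.

The result has three limitations. We do not remove the cut-off at finite $N$, we need $\alpha>0$, and we do not treat reconnections, which would be expected to change the limit.

The paper is organized as follows. Section 2 fixes the class of equations. Section 3 constructs regular solutions of the kinetic equation, and Section 4 relates them to the Euler equations. Section 5 contains the main estimate, on the dependence of the interaction on the curves. The mean field result, propagation of chaos and uniqueness are proved in Section 6. The proof of Theorem \ref{main} uses nothing from Sections 3 and 4 except Definition \ref{regular} and the remarks after it.

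\section{Preliminaries on curves and kernels}

\subsection{Generalities}

Curves are maps from $\T=\R/\mathbb Z$ to $\R^3$. A prime on a curve denotes $\partial_\sigma$, and $\tau_\gamma=\gamma'/|\gamma'|$. For a matrix-valued kernel $J$ we set $(J\ast[\gamma])(x)=\int J(x-\gamma)\gamma'\,d\sigma$. As in \cite{BCF1}, currents are compared in the norm
\[
\|\xi\|=\sup\{\xi(\varphi):\|\varphi\|_\infty+\mathrm{Lip}(\varphi)\le1\}.
\]
For $M\ge1$, let $\mathcal C_M$ be the set of curves in $W^{2,\infty}$ such that $|\gamma|$, $|\gamma'|$, $|\gamma'|^{-1}$ and $|\gamma''|$ are at most $M$. They need not be embedded.

Let $\gamma$ be within $1/(4M)$ of $\mathcal C_M$ in $C^1$. On each arc of length $1/(4M^2)$ we have $\gamma'\cdot e\ge1/(2M)$ for some unit vector $e$. Hence $|\{\sigma:|\gamma(\sigma)-x|\le r\}|\le Cr$, and for $\ell\le1/2$
\begin{equation}\label{line}
\int_\T\frac{d\sigma}{(|x-\gamma|+\ell)^2}\le\frac C\ell,\qquad
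\int_\T\frac{d\sigma}{|x-\gamma|+\ell}\le C\log\frac1\ell .
\end{equation}

\subsection{Assumptions on the dynamics}

The kernel $K:\R^3\setminus\{0\}\to\R^{m\times3}$ is smooth, odd and homogeneous of degree $-2$. Fix a smooth odd function $K_1$ on $\R^3$, equal to $K$ for $|x|\ge1$, and put $K_r(x)=r^{-2}K_1(x/r)$. Then
\begin{equation}\label{kernel}
|\nabla^kK_r(x)|\le C_k(|x|+r)^{-2-k},\qquad K_r(x)=K(x)\ \text{ for }|x|\ge r .
\end{equation}
For the Biot-Savart kernel, convolution with a radial mollifier supported in the unit ball gives such a $K_1$.

Given a field $u$ with values in $\R^m$, a curve moves by
\begin{equation}\label{curve}
\partial_t\gamma=A(\gamma')\gamma''+B(\gamma')\,u_t(\gamma)+g(t,\gamma,\gamma').
\end{equation}
The functions $A(p)$, $B(p)$, $g(t,x,p)$ are smooth for $p\ne0$, and $\langle A(p)\zeta,\zeta\rangle>0$ for $\zeta\neq0$. The matrix $A$ need not be symmetric. The \emph{filament system} consists of (\ref{curve}) for $\gamma^1,\dots,\gamma^N$, with $u_t=K_\ell\ast\xi^N_t$. The \emph{kinetic equation} is (\ref{curve}) for a random curve $\bg$, with $u_t=K\ast\xi_t$ and $\xi_t=\E[\bg_t]$.

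Schwarz's model is of this form. With $\tau=p/|p|$ and $X\zeta=\tau\times\zeta$, take
\begin{equation}\label{coeff}
A=\lambda\,\frac{\alpha I+(1-\alpha')X}{|p|^2},\qquad B=I-\alpha X+\alpha'X^2,\qquad g=(\alpha X-\alpha'X^2)v_n .
\end{equation}
Since $\gamma''/|\gamma'|^2-\kappa$ is tangential, (\ref{curve}) differs from (\ref{schwarz}) by a tangential velocity, which changes neither the curves nor their currents. This choice of parametrization is standard for curve shortening \cite{DD}, and we always use it.

A second example is given by dislocation loops with a common Burgers vector $\mathbf b$ and line tension $\lambda$. There $K\ast\xi$ is the elastic stress $S$, and the normal velocity is $\mathfrak m(\tau)(\lambda\kappa+(S\mathbf b)\times\tau)$. This has the form (\ref{curve}) when the mobility $\mathfrak m(\tau)$ is smooth and positive definite on $\tau^\perp$.

\subsection{Two facts on parabolic systems}

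Solutions are understood in the space $\mathcal W_T=W^{1,8}(0,T;L^8)\cap L^8(0,T;W^{2,8})$, which embeds in $C([0,T];C^1)$. We use the following known results.

\begin{itemize}
\item[(P1)] (Maximal regularity, see \cite{DK} and \cite[Chapters 3 and 6]{PS}.) Let $\mathcal A(t,\sigma)$ be a continuous matrix on $[0,T]\times\T$ with $\langle\mathcal A\zeta,\zeta\rangle\ge c|\zeta|^2$, $c>0$. If $t\le T$, $q\in\{2,8\}$, $\eta\in\mathcal W_t$ and $\eta_0=0$, then
\[
\|\partial_t\eta\|_{L^8(0,t;L^q)}+\|\eta''\|_{L^8(0,t;L^q)}\le C\|\partial_t\eta-\mathcal A\eta''\|_{L^8(0,t;L^q)} .
\]
The constant depends only on $T$, $c$, and the bound and modulus of continuity of $\mathcal A$.

\item[(P2)] (Local theory, see \cite[Chapter 5]{PS}.) For $\ell>0$ and immersed initial curves in $W^{2,8}$, the filament system has a unique maximal solution. It can be continued as long as its $\mathcal W_t$ norm stays bounded and $|(\gamma^i)'|$ stays bounded below. The same holds for (\ref{curve}) with a given field which is smooth in $x$. In that case smooth data give solutions which are smooth in $\sigma$ and in any parameters of the data.
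\end{itemize}

\section{Lagrangian mean field dynamics}

\subsection{Regular solutions}

\begin{definition}\label{regular}
A random curve $b$ is \emph{$M$-regular} if $b\in\mathcal C_M$ almost surely and, for every Borel function $h\ge0$ on $\R^3\times S^2$,
\begin{equation}\label{density}
\E\int_\T h\big(b(\sigma),\tau_b(\sigma)\big)\,d\sigma\le M\int_{\R^3}\int_{S^2}h(x,\omega)\,d\omega\,dx .
\end{equation}
A solution $\bg$ of the kinetic equation on $[0,T]$ is \emph{regular} if, for some $M$, $\bg_t$ is $M$-regular for all $t\in[0,T]$.
\end{definition}

For a regular solution, $\xi_t$ is a bounded function supported in $|x|\le M$. Hence $u_t=K\ast\xi_t$ is bounded and continuous, and $\partial_t\bg$ is bounded. By interpolation,
\begin{equation}\label{holder}
\|\bg_t-\bg_s\|_{C^1}\le C|t-s|^{1/2}.
\end{equation}

We construct regular solutions for loops of random shape, placed by a random rigid motion.

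\begin{definition}
An initial law is \emph{admissible} if it is the law of $\gamma_0=y+Qc$, where $y\in\R^3$, $Q\in SO(3)$ and the curve $c$ have joint law $f_0(y,Q,c)\,dy\,dQ\,\varpi(dc)$. Here $\varpi$ is a probability measure on a set of curves which is bounded in $C^{10}$ and on which $|c'|$ is bounded below. The density $f_0$ vanishes for $y$ outside a fixed compact set and has bounded $y$-derivatives up to order ten.
\end{definition}

Fix such a law. Let $O$ be an open ball containing that compact set, and $\mathcal D=\T\times O\times SO(3)$. A \emph{family} is a bounded measurable map $c\mapsto\gamma(\cdot\,;c)\in H^{10}(\mathcal D)$. We write $\|\gamma\|_{10}$ for the norm at fixed $c$, defined with left invariant vector fields on $SO(3)$, and $\mathcal N(\gamma)=\sup_c\|\gamma\|_{10}$. Since $\dim\mathcal D=7$, the space $H^{10}$ embeds compactly in $C^6$. A family defines a random curve, with mean current $\xi[\gamma]$. We call it \emph{$D$-nondegenerate} if, for all values of the variables,
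\[
\|\gamma\|_{C^6(\mathcal D)}\le D,\qquad|\gamma'|\ge\frac1D,\qquad|\gamma(\sigma,y,Q)-\gamma(\sigma,\tilde y,Q)|\ge\frac{|y-\tilde y|}D .
\]

\begin{lemma}\label{dens}
Let $\Phi$ be a smooth diffeomorphism of $\R^3$. There are $\epsilon_0>0$ and $M$ such that every family with $\sup_c\|\gamma-\Phi\circ\gamma_0\|_{C^2(\mathcal D)}\le\epsilon_0$ defines an $M$-regular curve. They depend on $\Phi$ only through local $C^3$ bounds for $\Phi$ and $\Phi^{-1}$.
\end{lemma}

\begin{proof}
Only (\ref{density}) needs a proof. Since $\Phi$ induces a diffeomorphism of $\R^3\times S^2$, we may take $\Phi=\mathrm{Id}$. For fixed $\sigma$ and $c$, the map $(y,Q)\mapsto(y+Qc(\sigma),Q\tau_c(\sigma))$ is a submersion, and these maps lie in a compact set of submersions. Cover the support of $f_0$ by a bounded number of charts in which the map is the projection of a product of two balls onto the first. A $C^1$-small perturbation is uniformly bi-Lipschitz on each slice where the second variable is fixed. By Fubini's theorem it sends a bounded density to a bounded density.
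\end{proof}

\subsection{Estimates for families}

\begin{lemma}\label{field}
If $\gamma,\tg$ are $D$-nondegenerate, then
\begin{gather*}
\|K\ast\xi[\gamma]\|_{C^5}\le C_D,\qquad\|K\ast\xi[\gamma]\|_{H^{10}}\le C_D(1+\mathcal N(\gamma)),\\
\|K\ast\xi[\gamma]-K\ast\xi[\tg]\|_\infty\le C_D\sup_c\|\gamma-\tg\|^{1/4}_{C^1(\mathcal D)} .
\end{gather*}
\end{lemma}

\begin{proof}
Let $y=y(x;\sigma,Q,c)$ invert the map $y\mapsto\gamma$. The current $\xi[\gamma]$ has the density
\[
\iiint\frac{f_0\,\gamma'}{|\det D_y\gamma|}\Big|_{y=y(x;\sigma,Q,c)}\,d\sigma\,dQ\,\varpi(dc),
\]
supported in $|x|\le D$. An $x$-derivative of order $k\le9$ of the integrand is a sum of bounded functions times products of derivatives $D^{1+j_i}\gamma$, with $\sum j_i\le k$. At most one $j_i$ exceeds $5$, and none does if $k\le5$. So the density is bounded in $C^5$, and its $H^9$ norm is at most $C_D(1+\mathcal N(\gamma))$. As $K$ is locally integrable and $|\widehat K(k)|\le C/|k|$, the first two bounds follow.

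For the third, write $K=K_r+(K-K_r)$ with $r\le1$. The difference is at most $Cr^{-3}\sup_c\|\gamma-\tg\|_{C^1}+Cr$, and we optimize in $r$.
\end{proof}

On the set where $|x|\le D$ and $1/D\le|p|\le D$, let $a_0>0$ be the ellipticity constant of $A$. Let $b_0$ bound the $C^{10}$ norms of $A$, $\nabla_pB$ and $\nabla_pg$ on the same set.

\begin{lemma}\label{energy}
Let a smooth family solve (\ref{curve}) with a given field. While it is $D$-nondegenerate and $\|u_t\|_{C^5}\le D'$,
\[
\frac d{dt}\|\gamma\|_{10}^2\le C\Big(1+\frac{b_0^2}{a_0}\Big)\big(1+\|\gamma\|_{10}^2+\|u_t\|_{H^{10}}^2\big).
\]
The constant depends on $D$, $D'$ and upper bounds for the coefficients and their derivatives.
\end{lemma}

\begin{proof}
A derivative of $u\circ\gamma$ of order at most ten is a sum of terms $(D^ku)(\gamma)D^{j_1}\gamma\cdots D^{j_k}\gamma$, with $j_i\ge1$ and $\sum j_i\le10$. If $k\le5$, all factors but at most one $D^{j_i}\gamma$ are bounded. If $k\ge6$, all $D^{j_i}\gamma$ are bounded, and we estimate $(D^ku)(\gamma)$ in $L^2$ by changing variables in $y$. Thus
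\[
\|u\circ\gamma\|_{C^5}\le C,\qquad\|u\circ\gamma\|_{10}\le C(1+\|\gamma\|_{10}+\|u\|_{H^{10}}).
\]

Apply a derivative $\partial$ of order at most ten to (\ref{curve}) and pair with $\partial\gamma$. Integrate the term $A(\gamma')\partial\gamma''$ by parts in $\sigma$. Every other term is a product of derivatives of $\gamma$, $\gamma'$ and $u\circ\gamma$, each of order at most ten, and at most one factor has order above five. A derivative of $\gamma'$ of order ten always comes with a coefficient bounded by $Cb_0$. Therefore
\[
\frac d{dt}\|\gamma\|_{10}^2\le-2a_0\|\gamma'\|_{10}^2+C\|\gamma\|_{10}\big(b_0\|\gamma'\|_{10}+1+\|\gamma\|_{10}+\|u\|_{H^{10}}\big).
\]
Young's inequality concludes the proof.
\end{proof}

\subsection{Existence and continuation}

\begin{theorem}\label{exist}
For every admissible initial law, the kinetic equation has a regular solution on some interval $[0,T]$, $T>0$. It is given by a family, which can be continued as long as it stays $D$-nondegenerate for some fixed $D$. On such an interval $\mathcal N(\gamma_t)$ has a bound which depends on $a_0$ only through $b_0^2/a_0$.
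\end{theorem}

\begin{proof}
\textbf{Step 1}. Start from any $D$-nondegenerate family, of norm $\mathcal N_0$. Put $\Lambda=C_{2D}(\mathcal N_0+2)$, with the constant of Lemma \ref{field}. Let $\mathcal U$ be the set of continuous fields on $[0,T_0]\times\R^3$ with $\sup_t\|u_t\|_{H^{10}}\le\Lambda$. It is convex, and closed for locally uniform convergence.

Given $u\in\mathcal U$, mollify $u$ in $x$, approximate the initial family by smooth ones, and solve (\ref{curve}) by (P2). While the solution is $2D$-nondegenerate, Lemma \ref{energy} gives $\|\gamma_t\|_{10}\le\mathcal N_0+1$ if $T_0$ is small. Since $\partial_t\gamma$ is bounded, interpolation shows that $\gamma_t$ is close to its initial value in $C^6$. So the solution exists and is $2D$-nondegenerate up to a time $T_0=T_0(D,\mathcal N_0)$.

The difference of two solutions with bounded $\gamma''$ satisfies a linear parabolic system, whose leading coefficient is Lipschitz in $\sigma$ and whose other coefficients are bounded. The $L^2$ energy estimate bounds it by the differences of the data and of the fields. With interpolation, this lets us remove the approximations. It also shows that $u\mapsto\gamma$ is continuous from $\mathcal U$ to $C([0,T_0];C^6(\mathcal D))$, uniformly in $c$. The integrated form of Lemma \ref{energy} passes to the limit.

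\textbf{Step 2}. By Lemma \ref{field}, the map $u\mapsto K\ast\xi[\gamma]$ sends $\mathcal U$ continuously into a bounded equicontinuous subset of $\mathcal U$. The Schauder-Tychonoff theorem gives a fixed point, which solves the kinetic equation. If we start from $\gamma_0$, Lemma \ref{dens} shows that the solution is regular for a short time.

\textbf{Step 3}. While the family is $D$-nondegenerate, Lemmas \ref{field} and \ref{energy} and Gronwall's lemma bound $\mathcal N(\gamma_t)$ as stated. Hence the construction can be repeated with a time step which is bounded below.
\end{proof}

Uniqueness is proved in Corollary \ref{unique}.

\section{Eulerian mean field dynamics}

In this section $K$ is $\Gamma$ times the Biot-Savart kernel, where $\Gamma>0$ is the total circulation, and the coefficients are (\ref{coeff}). For a closed curve,
\[
\frac d{dt}[\gamma](\varphi)=\int_\T\curl\varphi(\gamma)\cdot(\partial_t\gamma\times\gamma')\,d\sigma .
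\]
Hence the mean current of a regular solution satisfies
\[
\partial_t\xi=\curl\Big(u\times\xi+\E\int_\T\big(\lambda\kappa+w\times\tau\big)\,\delta_{\bg(\sigma)}\,|\bg'|\,d\sigma\Big),
\]
where $w$ is the sum of the two friction terms in (\ref{schwarz}). This is the Euler equation for the vorticity $\Gamma\xi$, with a tension force and a friction force. These forces are not determined by $\xi$, which is why the limit has to be kinetic.

We show that every smooth Euler flow with compactly supported vorticity is recovered when the forces vanish. The first step is to represent the initial vorticity.

\begin{lemma}\label{circles}
Let $\omega_0\in C_c^\infty(\R^3;\R^3)$ be divergence free. There are $\Gamma>0$ and an admissible law, carried by circles with radii in $[1,2]$, such that $\omega_0=\Gamma\,\E[\gamma_0]$.
\end{lemma}

\begin{proof}
Write $\omega_0=\curl\mu$ with $\mu\in C_c^\infty$. Let $\one_s$ be the indicator of the ball of radius $s$, and $S_s=(4\pi s)^{-1}\partial_s\one_s$. The Fourier transform of $S_s$ is $\sin(s|k|)/|k|$, so
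\[
\mu=\partial_sS_s\ast\partial_sS_s\ast\mu-S_s\ast S_s\ast\Delta\mu .
\]
Average this identity against a smooth probability density supported in $(1,2)$, and integrate by parts in $s$. We get $\mu=\int_1^2\one_s\ast\mu_s\,ds$, where $\mu_s(y)$ is smooth and compactly supported.

Let $c_{s,n}$ be the circle with center $0$, radius $s$ and oriented normal $n$. For $e\in\R^3$,
\[
\int_{S^2}(e\cdot n)\,[c_{s,n}]\,dn=\frac\pi s\,\curl(e\one_s),
\]
since both sides equal $(\pi/s)\,e\times x/|x|$ times area measure on $|x|=s$. Consequently
\[
\omega_0=\int_1^2\!\int_{\R^3}\!\int_{S^2}\Big(\zeta(y)+\frac s\pi\,\mu_s(y)\cdot n\Big)[y+c_{s,n}]\,dn\,dy\,ds
\]
for every $\zeta\in C_c^\infty$; the term with $\zeta$ vanishes by the symmetry $n\mapsto-n$. Choose $\zeta\ne0$ so that the weight is nonnegative, and let $\Gamma$ be its total mass.
\end{proof}

\begin{theorem}\label{euler}
Let $\omega_0$, $\Gamma$ and $\gamma_0$ be as in Lemma \ref{circles}. Suppose that the solution of the Euler equations with initial vorticity $\omega_0$ is smooth on $[0,T]$, and let $\Phi_t$ be its flow. Take $\lambda=\alpha=\nu$, $\alpha'=0$ and $v_n=0$. For small $\nu>0$ the kinetic equation has a regular solution $\bg^\nu$ on $[0,T]$, and
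\[
\lim_{\nu\to0}\ \operatorname*{ess\,sup}\ \sup_{t\le T}\|\bg^\nu_t-\Phi_t\circ\gamma_0\|_{C^1}=0 .
\]
\end{theorem}

\begin{proof}
Choose $\epsilon_0$, $D$ and $M$ so that every family within $\epsilon_0$ of some $\Phi_t\circ\gamma_0$ in $C^6$ is $D$-nondegenerate and $M$-regular. This is possible by Lemma \ref{dens}. Continue the solution of Theorem \ref{exist} up to the first time $T_\nu$ at which its distance from $\Phi_t\circ\gamma_0$ equals $\epsilon_0$, with $T_\nu=T$ if there is none.

Here $a_0\ge c\nu^2$ and $b_0\le C\nu$. Hence $\mathcal N(\bg^\nu_t)$ and $\|u^\nu_t\|_{H^{10}}$ are bounded on $[0,T_\nu]$, uniformly in $\nu$. Extend $u^\nu$ and $\bg^\nu$ as constants after $T_\nu$. By Lemma \ref{field}, along a subsequence $T_\nu\to T_\ast$ and $u^\nu\to u$ locally uniformly.

Up to $T_\nu$ we have $\partial_t\bg^\nu=u^\nu(\bg^\nu)+O(\nu)$. So on $[0,T_\ast]$ the families converge uniformly to the image of $\gamma_0$ under the flow of $u$. By interpolation they converge in $C^6$. Thus $u$ is the Biot-Savart field of the push forward of $\omega_0$ under its own flow, that is, a solution of the Euler equations in $H^{10}$. Such solutions are unique \cite{MB}, so the flow is $\Phi$. The distance from $\Phi_t\circ\gamma_0$ therefore tends to zero on $[0,T_\nu]$, which forces $T_\nu=T$ for small $\nu$.
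\end{proof}

\section{Continuous dependence of the interaction}

We return to a general kernel. In this section $a\in\mathcal C_M$ is fixed and $b$ is an $M$-regular random curve. Constants depend only on $M$ and $K_1$, and $\ell$ is small in terms of them. We assume
\[
\ell L\le R\le R_\ast,\qquad\text{where}\quad L=\log(1/\ell),\quad R_\ast=(\ell/L)^{1/3}.
\]
A \emph{perturbation} is any pair $(\gamma,\tg)$ with $\|\gamma-a\|_{C^1}\le R$ and $\|\tg-b\|_{C^1}\le R$. For $w=(\sigma,\varsigma)\in\T^2$ and a kernel $J$, put
\begin{gather*}
\bZ(w)=a(\sigma)-b(\varsigma),\qquad Z(w)=\gamma(\sigma)-\tg(\varsigma),\qquad\theta(w)=|\tau_a(\sigma)\times\tau_b(\varsigma)|,\\
\Delta_J(w)=J(Z(w))\,\tg'(\varsigma)-J(\bZ(w))\,b'(\varsigma).
\end{gather*}
For an arc $I\subset\T$, possibly all of $\T$, define
\[
\Omega_{I,R}(a,b)=\sup\Big|\iint_{I\times\T}\Delta_{K_\ell}\,dw\Big|,\qquad
\Omega^+_{I,R}(a,b)=\sup\iint_{I\times\T}|\Delta_{K_\ell}|\,dw ,
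\]
with suprema over all perturbations. These are continuous functions of $(a,b)$, and (\ref{line}) gives
\begin{equation}\label{trivial}
\Omega_{I,R}\le\Omega^+_{I,R}\le C|I|/\ell .
\end{equation}

\begin{proposition}\label{key}
For every arc $I$,
\begin{align}
\E\,\Omega^+_{I,R}&\le C\min\big\{|I|R^2/\ell,\ (|I|+R)RL\big\},\label{key1}\\
\E\,\Omega_{I,R}&\le C|I|^{1/4}R\log L .\label{key2}
\end{align}
\end{proposition}

The supremum is inside the expectation, so the perturbation may depend on $b$ in any way. The essential point in (\ref{key2}) is the factor $\log L$ in place of $L$.

\subsection{Estimates in absolute value}

For $R\le r\le1$, the bound $|Z-\bZ|\le2R$ and (\ref{kernel}) give
\begin{equation}\label{far}
|\Delta_{K_r}|\le CR\,(|\bZ|+r)^{-3}.
\end{equation}
The remaining part of the kernel is $H=K_\ell-K_R$. It is supported in $|x|\le R$, and $|H(x)|\le C(|x|+\ell)^{-2}$.

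\begin{lemma}\label{abs}
Let $1/L\le\theta_1\le1$, and let $J=H$, or $J=K_r$ with $R\le r\le1$. Then
\[
\E\sup\iint_{\{\sigma\in I,\ \theta\le\theta_1\}}|\Delta_J|\,dw\le C(|I|+R)\,RL\,\theta_1 .
\]
\end{lemma}

\begin{proof}
For $J=K_r$ this follows from (\ref{far}) and (\ref{density}). For $J=H$, let $S_w$ be the square with center $w$ and side $2R$. We claim that
\begin{equation}\label{square}
\iint_{S_w}|\Delta_H|\le C\,\one_{|\bZ(w)|\le CR}\ \Theta(\theta(w)),\qquad
\Theta(\theta)=\begin{cases}L/\theta,&\theta\ge C_0R,\\ R/\ell,&\theta<C_0R,\end{cases}
\end{equation}
where $C_0$ is a large constant. The indicator comes from the support of $H$, and the bound $R/\ell$ from (\ref{line}).

Suppose $\theta(w)\ge C_0R$. Let $\Pi$ be the orthogonal projection on the plane spanned by $p=a'(\sigma)$ and $q=b'(\varsigma)$. On $S_w$ the differential of $\Pi Z$ is within $CR$ of the matrix $(p,-q)$, whose least singular value is at least $c\,\theta(w)$. Hence $\Pi Z$ is injective on $S_w$, with Jacobian at least $c\,\theta(w)$. Changing variables,
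\[
\iint_{S_w}|H(Z)|\le\frac C{\theta(w)}\int_{y\in\R^2,\,|y|\le R}\frac{dy}{(|y|+\ell)^2}\le\frac{CL}{\theta(w)} .
\]
The same holds for $\bZ$, and (\ref{square}) follows.

Integrate (\ref{square}) over all $w$ whose square meets $\{\sigma\in I,\ \theta\le\theta_1\}$, and divide by $4R^2$. These points have $\theta(w)\le2\theta_1$. By (\ref{density}), the expectation in the statement is at most
\[
C(|I|+R)\,R\int_0^{2\theta_1}\Theta(\theta)\,\theta\,d\theta\le C(|I|+R)\,R\,\big(L\theta_1+R^3/\ell\big).
\]
Finally, $R^3/\ell\le1\le L\theta_1$.
\end{proof}

\begin{proof}[Proof of (\ref{key1})]
The second bound is Lemma \ref{abs} with $\theta_1=1$. For the first, fix $\sigma$. The integral $\int|\Delta_H|\,d\varsigma$ is at most $C/\ell$, and vanishes unless $|\bZ(\sigma,\varsigma)|\le3R$ for some $\varsigma$. In that case $|\bZ(\sigma,\cdot)|\le CR$ on an arc of length $R$. Thus
\[
\int_\T|\Delta_H|\,d\varsigma\le\frac C{\ell R}\int_\T\one_{|\bZ|\le CR}\,d\varsigma ,
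\]
and the right side has expectation at most $CR^2/\ell$. By (\ref{far}), the kernel $K_R$ contributes at most $CRL\le CR^2/\ell$.
\end{proof}

\subsection{Cancellation for transversal curves}

For two straight transversal lines, $Z$ parametrizes a plane. We begin with this case.

\begin{lemma}\label{plane}
Let $0<r_1\le r_2$, $|n|=1$, and $P(d)=\int_{n^\perp}(K_{r_1}-K_{r_2})(y+dn)\,dy$. Then
\[
|P(d)|\le C,\qquad|P'(d)|\le\frac C{r_1}\one_{|d|\le r_1}+\frac C{r_2}\one_{|d|\le r_2}.
\]
The second bound also holds for the integral of $\nabla(K_{r_1}-K_{r_2})$ over the same plane.
\end{lemma}

\begin{proof}
The function $\Psi=2K_1+x\cdot\nabla K_1$ is smooth and odd. By homogeneity of $K$ it vanishes outside the unit ball. Hence $\psi(d)=\int_{n^\perp}\Psi(y+dn)\,dy$ is smooth and odd, and $|\psi(d)|\le C|d|\one_{|d|\le1}$. Since $\partial_sK_s(x)=-s^{-3}\Psi(x/s)$,
\[
P(d)=\int_{r_1}^{r_2}\psi(d/s)\,\frac{ds}s,\qquad P'(d)=\frac{\psi(d/r_1)-\psi(d/r_2)}d .
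\]
Both bounds follow. Derivatives along the plane integrate to zero.
\end{proof}

\begin{proof}[Proof of (\ref{key2})]
\textbf{Step 1} (short arcs). If $|I|\le R$, take the geometric mean of the two bounds in (\ref{key1}), with weights $1/4$ and $3/4$. This gives $C|I|^{1/4}R^2\ell^{-1/4}L^{3/4}$, which is at most $C|I|^{1/4}R$ because $R\le R_\ast$. If $R\le|I|\le L^{-2}$, the second bound in (\ref{key1}) suffices. It remains to prove
\begin{equation}\label{long}
\E\,\Omega_{I,R}\le C|I|R\log L\qquad\text{for }|I|\ge L^{-2}.
\end{equation}

\textbf{Step 2} (localization). Put $\rho=L^{-3}$ and $r=L^{-7}$, and write
\[
K_\ell=K_r+G+H,\qquad G=K_R-K_r .
\]
By (\ref{far}) and (\ref{density}), the kernel $K_r$ contributes at most $C|I|R\log L$.

Take a smooth partition of unity on $\T^2$. Each of its functions $\chi$ is supported in a square $S$ of side $\rho$ and satisfies $|\nabla\chi|\le C/\rho$. The concentric squares $S'$ of side $3\rho$ have bounded overlap. Call $\chi$ \emph{good} if $S'\subset I\times\T$ and $\theta\ge1/L$ at the center of $S$.

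The function $\one_{I\times\T}-\sum_{\rm good}\chi$ takes values in $[0,1]$. It vanishes unless $\theta\le2/L$, or $\sigma$ is within $3\rho$ of an endpoint of $I$. By Lemma \ref{abs}, its contribution for the kernel $G+H$ is at most
\[
C(|I|+R)R+C(\rho+R)RL\le C|I|R .
\]
For a good $\chi$ and every perturbation we shall prove
\begin{equation}\label{good}
\Big|\iint\chi\,\Delta_{G+H}\,dw\Big|\le C\iint_{S'}\phi(\bZ)\,dw,
\end{equation}
where
\[
\phi(x)=\frac{\one_{|x|\le8R}}{R^2}+\frac{R\,\one_{|x|\le8r}}{r^3}+\frac{RL^{-2}}{(|x|+R)^3}+\frac R{(|x|+R)^2}.
\]
The integral of $\phi$ over $|x|\le2M$ is at most $CR$. Summing (\ref{good}) and using (\ref{density}) then gives (\ref{long}).

\textbf{Step 3} (comparison with a plane). Fix a good $\chi$ and a perturbation. Let $p,q$ be the values of $a',b'$ at the center of $S$. Put $j=|p\times q|\ge c/L$ and $n=p\times q/j$. Restrict $\gamma,\tg$ to the sides of $S'$ and extend them to $\R$ along their tangent lines. We obtain a $C^1$ map $Z:\R^2\to\R^3$ with $|DZ-(p,-q)|\le C\rho$.

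Let $Y$ be the projection of $Z$ on $n^\perp$. Since $\rho L=L^{-2}$ is small, $Y$ is a diffeomorphism. Its inverse has Lipschitz constant at most $CL$, and its Jacobian is $j(1+O(L^{-2}))$. Moreover
\[
Z=Y+h(Y)\,n,\qquad|\nabla h|\le CL^{-2}.
\]
Put $d=h(0)$. For every $z$ between $d$ and $h(y)$,
\begin{equation}\label{comparable}
\tfrac12(|y|+|d|)\le|y+zn|\le2(|y|+|d|).
\end{equation}

The functions $G(Z)$, $\nabla G(Z)$ and $H(Z)$ vanish outside $W=\{|Y|\le r\}$, a set of diameter at most $CLr=C\rho^2$. If $W$ does not meet $S$, all the integrals below are zero. So we may assume $W\subset S'$.

Let $\varphi$ be supported in $S$, with $|\varphi|\le C$ and with oscillation at most $C\rho$ on $W$. Let $J$ be supported in $|x|\le r_2\le r$, with $|J|+(|x|+r_1)|\nabla J|\le C(|x|+r_1)^{-k}$. In the integral of $J(Z)\varphi$, change variables to $y=Y(w)$. Then replace the Jacobian by $j$, the function $\varphi$ by its value at $Y^{-1}(0)$, and $h(y)$ by $d$. By (\ref{comparable}) we obtain
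\begin{equation}\label{flat}
\Big|\iint J(Z)\varphi\,dw\Big|\le\frac Cj\,\one_{|d|\le2r_2}
\bigg(\Big|\int_{n^\perp}J(y+dn)\,dy\Big|+L^{-2}\int_{|y|\le r_2}\frac{dy}{(|y|+|d|+r_1)^k}\bigg).
\end{equation}

We express the right side through the reference curves. On $W$ we have $|\bZ|\le2(|Y|+|d|)+2R$. Changing variables back gives, for $s\in\{R,r\}$,
\begin{equation}\label{back}
\frac{\one_{|d|\le2s}}j\le\frac C{s^2}\iint_{S'}\one_{|\bZ|\le8s}\,dw,\qquad
\frac1j\int_{|y|\le r}\frac{dy}{(|y|+|d|+R)^3}\le C\iint_{S'}\frac{dw}{(|\bZ|+R)^3}.
\end{equation}

\textbf{Step 4} (the kernel $H$). Use (\ref{flat}) with $J=H$, $(r_1,r_2,k)=(\ell,R,2)$ and $\varphi=\chi\tg'$. The oscillation of $\varphi$ on $W$ is at most $C\rho$, as required. By Lemma \ref{plane}, the bracket in (\ref{flat}) is bounded. Hence (\ref{back}) gives
\[
\Big|\iint\chi\,H(Z)\,\tg'\,dw\Big|\le\frac C{R^2}\iint_{S'}\one_{|\bZ|\le8R}\,dw .
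\]
The pair $(a,b)$ is itself a perturbation, so the same bound holds for $\iint\chi\Delta_H$.

\textbf{Step 5} (the kernel $G$). Join $(a,b)$ to $(\gamma,\tg)$ by a segment of perturbations, indexed by $z\in[0,1]$, with maps $Z_z$ and second curves $\tg_z$. Put $e=Z-\bZ$, so that $|e|+|\nabla e|\le CR$ on $S'$. Then
\[
\iint\chi\Delta_G\,dw=\int_0^1\!\!\iint\chi\,\Big((e\cdot\nabla)G(Z_z)\,\tg_z'+G(Z_z)(\tg'-b')\Big)\,dw\,dz .
\]
The second term is bounded by the last term of $\phi$. For the first, apply Step 3 to each $Z_z$, with $J=\nabla G$, $(r_1,r_2,k)=(R,r,3)$ and $\varphi=\chi\,e\otimes\tg_z'/R$. Lemma \ref{plane} bounds the inner integral by
\[
\frac Cj\Big(\one_{|d|\le R}+\frac Rr\,\one_{|d|\le r}+RL^{-2}\int_{|y|\le r}\frac{dy}{(|y|+|d|+R)^3}\Big),
\]
where $d$ depends on $z$. By (\ref{back}), this is bounded by the first three terms of $\phi$, uniformly in $z$. This proves (\ref{good}).
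\end{proof}

\section{Interacting filaments and their mean field limit}

Let $\bg$ be a regular solution on $[0,T]$, with field $u$, and let $\bg^1,\bg^2,\dots$ be independent copies of it. Fix $0<\beta<3/4$ and $k\ge1$. Constants may now depend on $\beta$, $k$, $M$, $T$ and the coefficients, but not on $N$ or $\ell$. We assume $N^{-\beta}\le\ell\le\ell_0$ with $\ell_0$ small, so that $N$ is large. Put
\[
\delta=\ell L^2+\frac{\log N}{N\ell}\ \ge N^{-1/2},\qquad
\|f\|_\ast=\sup_I\,|I|^{-1/4}\Big|\int_If\,d\sigma\Big| ,
\]
where the supremum is over the arcs of $\T$.

\subsection{The field of a perturbed sample}

\begin{lemma}\label{sample}
With probability at least $1-N^{-k}$ the following holds. Let $t\le T$ and $\delta\le R\le R_\ast/4$. Let $\gamma^1,\dots,\gamma^N$ be any curves with $\|\gamma^j-\bg^j_t\|_{C^1}\le R$ for all $j$. Then the functions
\[
f^i=\frac1N\sum_{j=1}^N(K_\ell\ast[\gamma^j])(\gamma^i)-u_t(\bg^i_t)
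\]
satisfy $\|f^i\|_\ast\le CR\log L$ and $\|f^i\|_{L^2}\le C$.
\end{lemma}

\begin{proof}
\textbf{Step 1} (the event). Consider times $s$, arcs $I$, and points $|x|\le M+1$ on grids of mesh $N^{-10}$. Consider also the radii $R'=2^n\delta\le R_\ast$, $n\ge0$. The number of choices is polynomial in $N$.

Independent variables $X_j\in[0,m_0]$ satisfy $\E e^{X_j/m_0}\le e^{2\E X_j/m_0}$. Hence
\[
\mathbb P\Big(\sum X_j>2\sum\E X_j+m_0z\Big)\le e^{-z}.
\]
Condition on $\bg^i$ and apply this to $\Omega_{I,R'}(\bg^i_s,\bg^j_s)$, $j\ne i$, with $z=C\log N$. By (\ref{trivial}) we can take $m_0=C|I|/\ell$, which also bounds the term $j=i$. Do the same for $\Omega^+$. Proposition \ref{key} shows that, outside an event of probability $N^{-k}/2$, for all $i,s,I,R'$,
\begin{align}
\frac1N\sum_j\Omega_{I,R'}(\bg^i_s,\bg^j_s)&\le C|I|^{1/4}R'\log L+C|I|\delta,\label{ev1}\\
\frac1N\sum_j\Omega^+_{I,R'}(\bg^i_s,\bg^j_s)&\le C\min\{|I|R'^2/\ell,\ R'L\}+C|I|\delta .\label{ev2}
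\end{align}

Next, the variable $(K_\ell\ast[\bg_s])(x)$ is bounded by $C/\ell$. By the Cauchy-Schwarz inequality, (\ref{line}) and (\ref{density}), its second moment is at most
\[
CL\ \E\int_\T\frac{d\sigma}{(|x-\bg_s|+\ell)^3}\le CL^2 .
\]
Bernstein's inequality gives, outside another event of probability $N^{-k}/2$, for all grid values of $s$ and $x$,
\begin{equation}\label{ev3}
\Big|\frac1N\sum_j(K_\ell\ast[\bg^j_s])(x)-(K_\ell\ast\xi_s)(x)\Big|\le CL\sqrt{\frac{\log N}N}+C\frac{\log N}{N\ell}\le C\delta .
\end{equation}
This extends to all $|x|\le M$, since $K_\ell$ has Lipschitz constant at most $CN^3$.

\textbf{Step 2} (conclusion). Given $t$ and $R$, choose a nearest grid time $s$ and a grid radius $R'\in[2R,4R]$. By (\ref{holder}), $\|\bg^j_t-\bg^j_s\|_{C^1}\le CN^{-5}$, so $\|\gamma^j-\bg^j_s\|_{C^1}\le R'$. Write $f^i=f_1+f_2$, with
\[
f_1=\frac1N\sum_j\Big((K_\ell\ast[\gamma^j])(\gamma^i)-(K_\ell\ast[\bg^j_s])(\bg^i_s)\Big).
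\]
Since $\xi_t$ is bounded, $\|(K_\ell-K)\ast\xi_t\|_\infty\le C\ell$. Changing $s$ to $t$ in $(K_\ell\ast\xi_s)(\bg^i_s)$ costs at most $CN^{-2}$. With (\ref{ev3}) this gives $\|f_2\|_\infty\le C\delta$.

The function $f_1$ is bounded by $CN$ and has Lipschitz constant at most $CN^3$. If $|I|\le N^{-2}$, then $|\int_If_1|\le CN|I|\le C\delta|I|^{1/4}$. A longer arc can be replaced by a grid arc, with error $CN^{-9}$. So (\ref{ev1}) gives $\|f_1\|_\ast\le CR\log L$.

Finally, use (\ref{ev2}) for $I=\T$ and for the shortest grid arcs. We get $\|f_1\|_{L^1}\le CRL$ and $\|f_1\|_\infty\le CR^2/\ell$. Hence $\|f_1\|_{L^2}^2\le CR^3L/\ell\le C$.
\end{proof}

\subsection{Mean field result}

\begin{theorem}\label{main}
Let $\bg$ be a regular solution of the kinetic equation on $[0,T]$. Let $0<\beta<3/4$, $\varepsilon>0$ and $k\ge1$. There is $\ell_0>0$ such that, whenever $N^{-\beta}\le\ell\le\ell_0$, the following holds with probability at least $1-N^{-k}$. The filament system with initial data $\gamma^i_0=\bg^i_0$ has a unique solution on all of $[0,T]$, and
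\begin{equation}\label{mainbound}
\max_{i\le N}\ \sup_{t\le T}\ \|\gamma^i_t-\bg^i_t\|_{C^1}\le\ell^{-\varepsilon}\Big(\ell+\frac{\log N}{N\ell}\Big).
\end{equation}
\end{theorem}

\begin{proof}
We may assume $\varepsilon<\min\{2/3,\ 1/\beta-4/3\}$. From $N\ge\ell^{-1/\beta}$ we get $\log N/(N\ell)\le CL\,\ell^{1/\beta-1}$. So the right side of (\ref{mainbound}) is less than $R_\ast/8$ when $\ell_0$ is small.

Work on the event of Lemma \ref{sample}. For the maximal solution given by (P2), put
\[
R(t)=\delta+\max_i\sup_{s\le t}\|\gamma^i_s-\bg^i_s\|_{C^1}.
\]
This function is continuous, and $R(0)=\delta$. We consider times up to which the solution exists and $R(t)\le R_\ast/4$.

\textbf{Step 1} (second derivatives). Fix $i$ and drop it from the notation. Put $\eta=\gamma-\bg$, $\overline A=A(\bg')$ and $\overline B=B(\bg')$. With $f$ as in Lemma \ref{sample},
\begin{equation}\label{eta}
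\partial_t\eta-\overline A\eta''=\overline Bf+F,\qquad\eta_0=0,
\end{equation}
where
\[
F=(A(\gamma')-\overline A)(\bg''+\eta'')+(B(\gamma')-\overline B)(u(\bg)+f)+g(t,\gamma,\gamma')-g(t,\bg,\bg').
\]
Thus $|F|\le CR(t)(1+|f|+|\eta''|)$. The matrices $\overline A$ and $\overline B$ are Lipschitz in $\sigma$. By (\ref{holder}) they are also $\frac12$-H\"older in $t$.

Apply (P1) to (\ref{eta}). The term $CR|\eta''|$ is absorbed, since $R_\ast$ is small. For $q=2$, the bound $\|f\|_{L^2}\le C$ gives
\begin{equation}\label{second}
\|\eta''\|_{L^8(0,t;L^2)}\le C .
\end{equation}
For $q=8$, the bound $|f|\le C/\ell$ gives $\|\eta\|_{\mathcal W_t}\le C/\ell$. Also $|\gamma'|\ge1/(2M)$. By (P2), the solution can be continued as long as $R(t)\le R_\ast/4$.

\textbf{Step 2} (first derivatives). Fix $(t,\sigma_0)$ and put $A_0=\overline A(t,\sigma_0)$. Regard all functions as periodic on $\R$. The fundamental solution $\mathcal G$ of $\partial_t-A_0\partial_\sigma^2$ has Fourier transform $\exp(-s\zeta^2A_0)$, of norm at most $e^{-cs\zeta^2}$. Hence
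\begin{equation}\label{heat}
|\partial_\sigma^n\mathcal G(s,\sigma)|\le Cs^{-(n+1)/2}\big(1+|\sigma|/\sqrt s\big)^{-4},\qquad n=0,1,2 .
\end{equation}
Duhamel's formula for (\ref{eta}) gives, for $n=0,1$,
\[
\partial_\sigma^n\eta(t,\sigma_0)=\int_0^t\!\!\int_\R(\partial_\sigma^n\mathcal G)(t-s,\sigma_0-\sigma)
\Big(\big((\overline A-A_0)\eta'\big)'-\overline A'\eta'+F+\overline Bf\Big)\,d\sigma\,ds .
\]
We estimate the inner integral with (\ref{heat}).

In the first term we integrate by parts and use $|\overline A-A_0|\le C(|\sigma-\sigma_0|+|t-s|^{1/2})$. The first two terms together then give at most $C(t-s)^{-1/2}R(s)$. By the Cauchy-Schwarz inequality on each period, the third gives at most
\[
C(t-s)^{-3/4}\|F_s\|_{L^2}\le C(t-s)^{-3/4}R(s)\big(1+\|\eta_s''\|_{L^2}\big).
\]
In the last term we integrate by parts, using
\[
\Big|\int_{\sigma_0}^\sigma f_s\Big|\le\|f_s\|_\ast\big(|\sigma-\sigma_0|^{1/4}+|\sigma-\sigma_0|\big).
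\]
This gives at most $C(t-s)^{-7/8}\|f_s\|_\ast$. By Lemma \ref{sample} we conclude that
\[
\|\eta_t\|_{C^1}\le C\int_0^t\Big((t-s)^{-7/8}\log L+(t-s)^{-3/4}\|\eta''_s\|_{L^2}\Big)R(s)\,ds .
\]

\textbf{Step 3} (conclusion). The bracket has norm at most $C\log L$ in $L^{9/8}(0,t)$. For its second term this follows from (\ref{second}) and H\"older's inequality, because $\frac34+\frac18<\frac89$. Taking the maximum over $i$, we obtain
\[
R(t)^9\le C\delta^9+C(\log L)^9\int_0^tR(s)^9\,ds .
\]
Gronwall's lemma gives $R(t)\le C\delta\exp(C(\log L)^9)$. Since $(\log L)^9=o(L)$, this is at most the right side of (\ref{mainbound}) when $\ell_0$ is small. In particular $R(t)$ never reaches $R_\ast/4$. So the solution exists on $[0,T]$ and satisfies (\ref{mainbound}).
\end{proof}

\begin{remark}
The exponent $3/4$ comes from the condition $\delta\ll R_\ast$. One nearly parallel neighbor may displace a filament by $R=1/(N\ell)$. At a given point there are about $NR^4$ filaments within $R$ in both position and direction, and together they may exert a velocity $R^4/\ell$. The argument closes when this is less than $R$. We do not claim that the exponent is optimal for the Biot-Savart kernel, whose energy structure we have not used.
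\end{remark}

\subsection{Propagation of chaos}

In this subsection $\ell=\ell_N\to0$, and $\ell_N\ge N^{-\beta}$ for some $\beta<3/4$.

\begin{corollary}\label{chaos}
Let $\bg$ be a regular solution on $[0,T]$. Almost surely, the filament system has a solution on $[0,T]$ for all large $N$, and:

i) for every $n$, the curves $(\gamma^1,\dots,\gamma^n)$ converge in $C([0,T];C^1)^n$ to the independent curves $(\bg^1,\dots,\bg^n)$;

ii) the empirical measure $\frac1N\sum_i\delta_{\gamma^i}$ converges weakly on $C([0,T];C^1)$ to the law of $\bg$;

iii) $\sup_{t\le T}\|\xi^N_t-\xi_t\|\to0$.
\end{corollary}

\begin{proof}
Theorem \ref{main} with $k=2$ and the Borel-Cantelli lemma show that the left side of (\ref{mainbound}) tends to zero almost surely. This gives (i). It also gives (ii), by the law of large numbers for the empirical measure of the $\bg^i$.

For $t\le T$ and $\|\varphi\|_\infty+\mathrm{Lip}(\varphi)\le1$, the maps $\gamma\mapsto[\gamma_t](\varphi)$ are uniformly bounded and Lipschitz on bounded subsets of $C([0,T];C^1)$. Weak convergence is uniform over such a class, so (ii) implies (iii).
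\end{proof}

\begin{corollary}\label{unique}
Two regular solutions of the kinetic equation on $[0,T]$ with the same initial law have the same law.
\end{corollary}

\begin{proof}
Couple the two solutions so that their initial curves agree, and take independent copies of the pair. The two associated filament systems coincide. By Corollary \ref{chaos}, the first filament converges to the first copy of each solution. So these two copies are equal almost surely.
\end{proof}

\begin{corollary}\label{eulercor}
Let $\omega_0\in C_c^\infty(\R^3;\R^3)$ be divergence free, and let the solution $\omega$ of the Euler equations be smooth on $[0,T]$, with flow $\Phi$. Take $N$ independent circles with the law of Lemma \ref{circles}, each with circulation $\Gamma/N$. There is a sequence $\nu_N\to0$ such that the solution of Schwarz's system with $\lambda=\alpha=\nu_N$, $\alpha'=0$ and $v_n=0$ exists on $[0,T]$ with probability tending to one, and
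\[
\max_{i\le N}\sup_{t\le T}\|\gamma^i_t-\Phi_t\circ\gamma^i_0\|_{C^1}\to0,\qquad
\sup_{t\le T}\|\Gamma\xi^N_t-\omega_t\|\to0
\]
in probability.
\end{corollary}

\begin{proof}
For $\nu=1/n$ with $n$ large, Theorem \ref{euler} gives a regular solution on $[0,T]$. By Theorem \ref{main} there is $N_n$ such that, for $N\ge N_n$, all filaments stay within $1/n$ of its copies with probability at least $1-1/n$. We may take $N_n$ increasing, and set $\nu_N=1/n$ for $N_n\le N<N_{n+1}$. Theorem \ref{euler} gives the first limit. The second follows as in Corollary \ref{chaos}, since $\omega_t=\Gamma\,\E[\Phi_t\circ\gamma_0]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLR} C. F. Barenghi, V. L'vov, P.-E. Roche, Velocity spectra of quantum turbulence: experiments, numerics and models, arXiv:1306.6248.

\bibitem{BCF1} H. Bessaih, M. Coghi, F. Flandoli, Mean field limit of interacting filaments and vector valued non linear PDEs, \emph{J. Stat. Phys.} 166 (2017); arXiv:1602.00592.

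\bibitem{BCF2} H. Bessaih, M. Coghi, F. Flandoli, Mean field limit of interacting filaments for 3D Euler equations, \emph{J. Stat. Phys.} 174 (2019); arXiv:1711.01414.

\bibitem{BP} N. Boers, P. Pickl, On mean field limits for dynamical systems, \emph{J. Stat. Phys.} 164 (2016).

\bibitem{DD} K. Deckelnick, G. Dziuk, On the approximation of the curve shortening flow, \emph{Pitman Res. Notes Math. Ser.} 326 (1995).

\bibitem{Dob} R. L. Dobrushin, Vlasov equations, \emph{Funct. Anal. Appl.} 13 (1979).

\bibitem{DK} H. Dong, D. Kim, On $L_p$-estimates for elliptic and parabolic equations with $A_p$ weights, \emph{Trans. Amer. Math. Soc.} 370 (2018).

\bibitem{EIM} A. El Hajj, H. Ibrahim, R. Monneau, Homogenization of dislocation dynamics, arXiv:0903.1441.

\bibitem{Gre} C. Greengard, Convergence of the vortex filament method, \emph{Math. Comp.} 47 (1986).

\bibitem{Hau} M. Hauray, Mean field limit for the one dimensional Vlasov-Poisson equation, \emph{S\'eminaire Laurent Schwartz} (2012--2013).

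\bibitem{HJ} M. Hauray, P.-E. Jabin, Particle approximation of Vlasov equations with singular forces: propagation of chaos, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 48 (2015).

\bibitem{HZG} T. Hochrainer, M. Zaiser, P. Gumbsch, A three-dimensional continuum theory of dislocation systems: kinematics and mean-field formulation, \emph{Phil. Mag.} 87 (2007).

\bibitem{Hud} T. Hudson, An existence result for Discrete Dislocation Dynamics in three dimensions, arXiv:1806.00304.

\bibitem{LP} D. Lazarovici, P. Pickl, A mean field limit for the Vlasov-Poisson system, \emph{Arch. Ration. Mech. Anal.} 225 (2017).

\bibitem{LM} P.-L. Lions, A. Majda, Equilibrium statistical theory for nearly parallel vortex filaments, \emph{Comm. Pure Appl. Math.} 53 (2000).

\bibitem{MB} A. Majda, A. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{Nem} S. K. Nemirovskii, Kinetics of a network of vortex loops in He II and a theory of superfluid turbulence, arXiv:0802.0651.

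\bibitem{NS} Q. H. Nguyen, S. Serfaty, Singular mean-field limits via a multiscale mollification metric, arXiv:2607.10686.

\bibitem{PS} J. Pr\"uss, G. Simonett, \emph{Moving Interfaces and Quasilinear Parabolic Evolution Equations}, Birkh\"auser, 2016.

\bibitem{Sch1} K. W. Schwarz, Three-dimensional vortex dynamics in superfluid $^4$He: line-line and line-boundary interactions, \emph{Phys. Rev. B} 31 (1985).

\bibitem{Sch2} K. W. Schwarz, Three-dimensional vortex dynamics in superfluid $^4$He: homogeneous superfluid turbulence, \emph{Phys. Rev. B} 38 (1988).

\bibitem{Ser} S. Serfaty, Mean field limit for Coulomb-type flows, with an appendix by M. Duerinckx and S. Serfaty, \emph{Duke Math. J.} 169 (2020).

\bibitem{Ste} P. Steinke, Homogenization of interaction energy of dislocation loops, arXiv:2608.17141.

\bibitem{Szn} A.-S. Sznitman, Topics in propagation of chaos, \emph{Lecture Notes in Math.} 1464, Springer, 1991.

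\end{thebibliography}

\end{document}
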